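# Collapsing with a lower bound on the curvature operator: removing the positive rank hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lott constructed collapsing metrics with curvature operator bounded below from fibered F-structures of positive rank. We remove the rank hypothesis: the local tori may have arbitrary fixed sets. The fibers need only collapse themselves, rather than have nonnegative curvature operator. In particular, every closed manifold with an F-structure collapses with curvature operator bounded below. For any nontrivial circle action we make the total volume tend to zero as well.

## 1. Introduction

Let $M$ be a closed connected $n$-manifold. We write $\mathrm{Rm}\ge-\kappa$ if all eigenvalues of the curvature operator are at least $-\kappa$. We say that $M$ *collapses with curvature operator bounded below* if it has metrics $g_j$ with
$$\mathrm{Rm}_{g_j}\ge-1,\qquad \sup_{y\in M}\operatorname{vol}B_{g_j}(y,R)\to0\quad\text{for every }R>0 .$$

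### Previous results

- Cheeger and Gromov [CG] showed that an F-structure of positive rank gives collapse with bounded curvature. If the structure is polarized, the total volume tends to zero. Positive rank forces $\chi(M)=0$.
- Paternain and Petean [PP, Theorem B] allowed rank zero, that is, fixed points. They made the total volume tend to zero, with a lower bound on *sectional* curvature only.
- Lott [L] introduced fibered F-structures, or fF-structures. His Theorem 3 gives collapse with curvature operator bounded below for structures of *positive rank* whose fibers have nonnegative curvature operator. His Theorem 2 makes the total volume tend to zero, assuming a polarization of positive rank and fibers with positive curvature operator.

Later work [BCW] strengthens Lott's description of the local models. I know of no later extension of his existence theorems.

### Definitions

An fF-structure has a finite atlas $U_1,\dots,U_m$. A finite normal cover of each $U_i$ carries an action of a torus $T_i$, effective on each component, and an equivariant proper submersion. On $U_i$ these induce a local system $\mathfrak t_i$ of vector fields with finite monodromy and a vertical distribution $D_i$. A *fiber* is a component of a fiber of the submersion.

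We use the following properties of a regular atlas ([L, §3], [CG, §1]). They may be taken as the definition.

**(A1)** Each $U_i\cap U_j$ is a union of leaves of $D_i$. On it, $[\mathfrak t_i,\mathfrak t_j]=0$, $[\mathfrak t_i,D_j]\subset D_j$, and locally one of $D_i,D_j$ contains the other.

**(A2)** There are $F_i\in C_c^\infty(U_i,[0,1])$, constant along all $\mathfrak t_j$ and $D_j$, with $\max_iF_i\equiv1$.

The structure is *nontrivial* if $\dim T_i+\operatorname{rank}D_i>0$ for every $i$. An *F-structure* is a nontrivial structure with all $D_i=0$. A metric is *invariant* if the $\mathfrak t_i$ are Killing, the $D_j$ are Riemannian foliations, and $\mathfrak t_i\perp D_j$.

Suppose $0\ne D^1\subsetneq\dots\subsetneq D^k$, with $k\ge1$, are among the $D_i$ at some point. A *dilation* of the fiber of $D^k$ through that point is obtained by multiplying lengths in the orthogonal layers $D^j\ominus D^{j-1}$ by constants $1=\lambda_1\le\dots\le\lambda_k$. For $k=1$ it is the fiber itself. Our hypothesis on the fibers is:

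**(V)** For every $v>0$ there is an invariant metric for which all positive-dimensional fibers have volume at most $v$ and all their dilations have $\mathrm{Rm}\ge-1$.

Condition (V) holds for every F-structure, since invariant metrics exist [CG, Lemma 1.3]. By rescaling, it also follows from Lott's hypothesis of nonnegative vertical curvature operator whenever positive-dimensional fibers do not nest properly, or nest as local Riemannian factors. It further allows fibers with almost nonnegative curvature operator.

### New results

**Theorem A.** *If $M$ has a nontrivial fF-structure satisfying (V), of any rank, then $M$ collapses with curvature operator bounded below. In particular, this holds if $M$ has any F-structure.*

**Theorem B.** *If $M$ has a nontrivial smooth circle action, then for small $\varepsilon$ it has invariant metrics with $\mathrm{Rm}\ge-1$ and total volume $O(\varepsilon\log(1/\varepsilon))$.*

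For circle actions, Theorem B removes the fixed-point-free hypothesis from [L, Theorem 2]. It also strengthens the bound of [PP] from sectional curvature to the curvature operator.

**Corollary C.** *The following manifolds collapse with curvature operator bounded below:*

1. *all closed simply connected 5-manifolds, all compact complex elliptic surfaces, and all connected sums of copies of $\mathbb{CP}^2$, $\overline{\mathbb{CP}}^2$, $S^2\times S^2$ and $K3$;*
2. *all bundles over closed manifolds whose structure group is a compact Lie group of positive dimension acting effectively on a closed connected fiber. No curvature condition on the fiber is required.*

**Scope.** For general rank-zero structures we obtain the conclusion of Lott's Theorem 3, not vanishing total volume. For properly nested fibers, (V) restricts the dilations, a condition not stated in [L]. Section 8 shows that Lott's metrics also need some such condition. We make no claim about nested structures that violate (V).

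**Method.** Shrinking orbits near a fixed set creates large negative eigenvalues of the curvature operator on forms of type $(2,0)+(0,2)$. We cancel them by stretching along moment maps, as in a Kähler quotient. For several circles, the cancellation requires a certain matrix to have nonnegative entries. We arrange this by enlarging the structure with a nested family of Hopf fields.

## 2. Formulas and a matrix lemma

We regard $\mathrm{Rm}$ as a quadratic form on bivectors. For bilinear forms $b,b'$ put
$$[b,b'](\omega)=\tfrac12\sum\omega^{ij}\omega^{kl}b_{ik}b'_{jl}.$$
The unit sphere has $\mathrm{Rm}=[g,g]$. For any metric, $|[b,b'](\omega)|\le|b||b'||\omega|^2$.

**Stretching.** Let $B$ be a constant positive definite matrix and $\hat g=g+\sum B_{ab}\,d\mu_a d\mu_b$. The Gauss equation for the graph of $(\mu_a)$ gives
$$\mathrm{Rm}_{\hat g}=\mathrm{Rm}_g+\sum\big(B^{-1}+\operatorname{Gram}(d\mu)\big)^{-1}_{ab}[\operatorname{Hess}\mu_a,\operatorname{Hess}\mu_b].\tag{1}$$

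**Shrinking** (Cheeger [C]). Let $Y_1,\dots,Y_N$ be commuting Killing fields of $\hat g$ with Gram matrix $\Gamma$, and let $\Psi$ be constant and positive definite. The local quotient of $(M\times\mathbb R^N,\hat g+\Psi)$ by the fields $Y_a+\partial_a$ is $M$ with the metric
$$G=\hat g-\sum(\Psi+\Gamma)^{-1}_{ab}Y_a^\flat Y_b^\flat .$$
It satisfies
$$G^{-1}=\hat g^{-1}+\sum\Psi^{-1}_{ab}Y_aY_b,\qquad G(Y_a,Y_a)\le\Psi_{aa},\qquad \frac{d\mathrm{vol}_G}{d\mathrm{vol}_{\hat g}}=\det(1+\Psi^{-1}\Gamma)^{-1/2}.\tag{2}$$

By O'Neill's formula [B, 9.28], each orthonormal vertical component $a$ of the integrability tensor adds to the curvature of the quotient the form $[a,a]$ and a nonnegative multiple of $a(\omega)^2$. The projection from the horizontal space to $(TM,\hat g)$ does not increase lengths. Hence, for $\kappa\ge0$,
$$\mathrm{Rm}_{\hat g}+\sum(\Psi+\Gamma)^{-1}_{ab}\big[\tfrac12dY_a^\flat,\tfrac12dY_b^\flat\big]\ge-\kappa[\hat g,\hat g]\quad\Longrightarrow\quad \mathrm{Rm}_G\ge-\kappa.\tag{3}$$

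**Hopf fields.** Let $\bigoplus E_\alpha$ be a sum of Hermitian bundles with unitary connections, and give its total space the connection metric. The *Hopf field* $h_\alpha$ generates scalar multiplication by $S^1$ on $E_\alpha$. Put
$$x_\alpha=|z_\alpha|^2,\qquad \mu_\alpha=\tfrac12x_\alpha,\qquad A_\alpha=\tfrac12dh_\alpha^\flat .$$
Let $\Pi_\alpha$ and $J_\alpha$ be the fiber metric and fiber Kähler form of $E_\alpha$, extended by zero on horizontal vectors and on the other summands. Then
$$\langle h_\alpha,h_\beta\rangle=\langle d\mu_\alpha,d\mu_\beta\rangle=x_\alpha\delta_{\alpha\beta},\qquad \operatorname{Hess}\mu_\alpha=\Pi_\alpha,\qquad A_\alpha=J_\alpha+O(x_\alpha).\tag{4}$$
Indeed, $\nabla\mu_\alpha$ is the Euler field of $E_\alpha$, and the error in $A_\alpha$ is the curvature of $E_\alpha$ evaluated on $z_\alpha$ and $iz_\alpha$.

If $\omega_{\alpha\beta}$ denotes the $E_\alpha\otimes E_\beta$ block of $\omega$, then
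$$\big([\Pi_\alpha,\Pi_\beta]+[J_\alpha,J_\beta]\big)(\omega)=\tfrac12|\omega_{\alpha\beta}|^2+\tfrac12\langle\omega_{\alpha\beta},(i\otimes i)\omega_{\alpha\beta}\rangle\ge0.\tag{5}$$
We also use the following remark.

**(E)** A smooth $h_\alpha$-invariant function that vanishes on $\{z_\alpha=0\}$ is $O(x_\alpha)$, because it is even in $z_\alpha$.

A family of sets is *laminar* if any two members are nested or disjoint. The next lemma is a variant of the theorem on inverses of ultrametric matrices in [MMS].

**Lemma 1.** *Let $P$ be a matrix with columns $w_a\mathbf 1_{\Sigma_a}$, where the $\Sigma_a\subset\{1,\dots,p\}$ are laminar. For a positive semidefinite matrix $\Delta$ put*
$$K(\Delta)=P(1+P^T\Delta P)^{-1}P^T .$$
*As a quadratic form, $K(\Delta)$ is nonincreasing in $\Delta$. If $\Delta=\operatorname{diag}(\Delta_\alpha)$, then*
$$K_{\alpha\beta}\ge0,\qquad \sum_\beta K_{\alpha\beta}\Delta_\beta\le1 .$$
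*On diagonal matrices, $K$ is a Lipschitz function of the numbers $(1+\Delta_\alpha)^{-1}$, with a constant depending only on $p$ and $\|P\|$.*

*Proof.* Monotonicity is clear. With $q=PP^T$ we have $K=(1+q\Delta)^{-1}q$. Put $u=\mathbf 1-K\Delta\mathbf 1=(1+q\Delta)^{-1}\mathbf 1$. We show that $K$ and $u$ have nonnegative entries by adding the columns in order of increasing $|\Sigma_a|$.

Initially $K=0$ and $u=\mathbf 1$. When $w\mathbf 1_\Sigma$ is added, the current $q$ is block diagonal with respect to $\Sigma$ and its complement. So $u_\Sigma=(1+q\Delta)^{-1}\mathbf 1_\Sigma$ is the restriction of $u$ to $\Sigma$. Put $d=1+w^2\mathbf 1_\Sigma^T\Delta u_\Sigma\ge1$. By the Sherman–Morrison formula, $K$ becomes $K+w^2u_\Sigma u_\Sigma^T/d$. The entries of $u$ in $\Sigma$ are divided by $d$, and the others are unchanged. This completes the induction.

Finally, $\partial K_{\beta\gamma}/\partial\Delta_\alpha=-K_{\beta\alpha}K_{\alpha\gamma}$ and $(1+\Delta_\alpha)K_{\beta\alpha}\le\|q\|+1$. These give the Lipschitz bound. ∎

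## 3. Proof of Theorem B

Let $X$ generate the action. Choose an invariant metric $g$ that is a connection metric near the fixed set. There $X=\sum k_\alpha h_\alpha$ with $k_\alpha>0$. Put $\mu=\sum k_\alpha\mu_\alpha$, and extend $\mu$ to an invariant function that is positive off the fixed set.

Let $S=\operatorname{Hess}\mu$ and $A=\frac12dX^\flat$. Near the fixed set, (4) and (5) give
$$|d\mu|^2=|X|^2\asymp\mu,\qquad [S,S]+[A,A]\ge-C\mu .\tag{6}$$

Choose a smooth $\phi$ with $\phi'>0$, such that $\phi(s)=s$ for $s\le1$ and $\phi'(s)=1/s$ for $s\ge2$. Set
$$\hat g=g+\big(d\,\phi(\mu/\varepsilon)\big)^2,\qquad G=\hat g-\frac{(X^\flat)^2}{\varepsilon^2+|X|^2}.$$
Outside a fixed neighborhood of the fixed set, $\hat g$ is independent of small $\varepsilon$ and $|X|$ is bounded below. So (3) gives a uniform lower bound there.

Near the fixed set, write $\lambda(\mu)=\varepsilon/\phi'(\mu/\varepsilon)$. Then $\lambda=\varepsilon$ for $\mu\le\varepsilon$, while $\lambda\asymp\mu$ and $|\lambda'|\le C$ for $\mu\ge\varepsilon$. By (1), the form in (3) is
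$$\mathrm{Rm}_g+\frac{[S,S]-2(\lambda'/\lambda)[S,d\mu^2]}{\lambda^2+|X|^2}+\frac{[A,A]}{\varepsilon^2+|X|^2}.$$
For $\mu\le\varepsilon$ this is bounded below by (6).

For $\mu\ge\varepsilon$ we use $|d\mu|_{\hat g}\le\lambda$. It shows that the term containing $\lambda'$ has $\hat g$-norm at most $C\lambda/|X|^2\le C$. Replacing $\lambda^2$ by $\varepsilon^2$ in the denominator of $[S,S]$ costs at most $C\mu^2/|X|^4\le C$. So (6) applies again, and $\mathrm{Rm}_G\ge-C$.

By (2),
$$\frac{d\mathrm{vol}_G}{d\mathrm{vol}_g}=\frac{\varepsilon\sqrt{1+|d\mu|^2/\lambda^2}}{\sqrt{\varepsilon^2+|X|^2}}\le C\min(1,\varepsilon/\mu).$$
The fixed set has codimension at least two, so the integral is $O(\varepsilon\log(1/\varepsilon))$. A fixed rescaling finishes the proof. ∎

## 4. Adding Hopf fields to the structure

We now begin the proof of Theorem A. Fix $v>0$ and a metric $g$ given by (V). Fix also a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

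### Invariant tubes

Attach $\mathfrak t_i$ and $D_i$ to the compact set $\Omega_i=\operatorname{supp}F_i$. Data are *active* at $y$ if their set contains $y$. From now on an object is called *invariant* if, near each point, it is invariant under the data active there.

Each $\Omega_i$ is preserved by all the data. So the same data are active along the whole orbit that they generate from $y$. This orbit is a compact submanifold: in a common finite cover, it is the image under a torus of a compact leaf of the largest active foliation. The squared distance to the orbit is smooth and invariant on a thin tube. Hence compact invariant sets have invariant cutoff functions supported in any prescribed neighborhood.

A tensor is *basic* if it is locally pulled back from the leaf space of each active foliation. For example, $X^\flat$ is basic for $X\in\mathfrak t_i$.

### Linearization

Let $I$ be a nonempty set of indices whose tori are nontrivial. Let $Z_I\subset\bigcap_{i\in I}U_i$ be the zero set of $\mathfrak t_I=\sum_{i\in I}\mathfrak t_i$. It is a submanifold of positive codimension, and $L_I=Z_I\cap\bigcap_{i\in I}\Omega_i$ is compact.

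**Lemma 2.** *We can change the invariant metric $g$, and choose invariant $f_i:M\to[0,1]$ with $\operatorname{supp}f_i\subset\operatorname{int}\Omega_i$ and $\max_i f_i\equiv1$, so that:*

1. *each active fiber, with its active subfoliations, is isometric to a fiber of the old metric;*
2. *near each $L_I$, the normal exponential map of $Z_I$ identifies $g$ with the connection metric, and all $f_j$ are constant on normal discs.*

*Proof.* Start with $f_i=\chi(2F_i)$, and treat the sets $I$ in order of decreasing cardinality. On a tube around $Z_I$, let $\pi$ be the projection. Let $k$ be the fiber metric of the normal bundle, extended by zero on the horizontal spaces of the normal connection.

We first check that $k$ is basic. Let $D$ be an active foliation. Since $X^\flat$ is basic for $X\in\mathfrak t_I$, the set $Z_I$ is a union of leaves. Its normal geodesics therefore project to normal geodesics in the local leaf space. For $V\in D$, consider the form $\langle[\cdot,\cdot],V\rangle$ on $D^\perp$. It annihilates every $X\in\mathfrak t_I$, because $X$ preserves $D^\perp$. Differentiating along a normal direction at a point of $Z_I$, we see that it annihilates the images of the $\nabla X$, which span the normal space. Thus the normal connection is pulled back from the leaf space, and so is $k$.

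Let $\psi$ be an invariant cutoff on $Z_I$, equal to one near $L_I$ and supported close to $L_I$. For small $\sigma$, define
$$\varphi(\exp z)=\exp\Big(\big(1-\psi(\pi z)(1-\chi(|z|/\sigma))\big)z\Big),$$
extended by the identity. Replace $f_j$ by $f_j\circ\varphi$, and replace $g$ on the tube by
$$g'=k+\varphi^*(g-k).$$
The differential $d\varphi$ is bounded independently of $\sigma$. Also $\pi\varphi=\pi$, and $g-k=\pi^*g+O(\sigma)$ where $\varphi\ne\mathrm{id}$. So $g'$ is positive definite. Near $L_I$ we have $\varphi=\pi$, which gives (2) for $I$.

The map $\varphi$ commutes with the local actions and descends to local leaf spaces. It carries fibers diffeomorphically to fibers. Write $g=g^D+g^\perp$ for the vertical and transverse parts. Then
$$g'=\varphi^*g^D+(\varphi^*g^\perp+k-\varphi^*k),$$
and the second summand is basic. Hence $g'$ is invariant, and $\varphi$ is an isometry from each new fiber to an old one, preserving subfoliations.

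It remains to see that earlier steps are not undone. If $I'$ was treated earlier, then $L_I\cap L_{I'}=L_{I\cup I'}$, and $I\cup I'$ was also treated earlier. Near this intersection, $Z_I$ is a parallel subbundle in a connection metric. So (2) already holds for $I$ there, and the modification changes nothing there. The rest of the modification avoids a neighborhood of $L_{I'}$ if $\operatorname{supp}\psi$ is close to $L_I$ and $\sigma$ is small. ∎

The algebra $\mathfrak t_I$ splits the normal bundle of $Z_I$ locally into parallel isotypic summands. Each has a parallel orthogonal complex structure, determined up to sign by its weight. This defines the *Hopf fields of $I$* near $L_I$, up to order and sign.

These fields are Killing, preserve the $f_j$, and commute with the active $\mathfrak t_j$. The proof of Lemma 2 shows that they preserve the active foliations and are orthogonal to them. It also shows that the tensors $h_\alpha^\flat,\mu_\alpha,\Pi_\alpha,J_\alpha$ are basic.

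### Weights

Choose a monodromy-invariant inner product on $\mathfrak t_i$, with local orthonormal bases $X_{i,b}$, and put $e_i=\sum_b|X_{i,b}|^2$. For a small fixed $r>0$ and nontrivial $T_i$, define
$$w_i=f_i\,\chi(e_i/r),\qquad a_i=f_i\big(1-\chi(e_i/2r)\big).$$
Put $w_i=a_i=0$ if $T_i$ is trivial, and put $a_0=0$. Define
$$w_I=\prod_{i\in I}\ \prod_{j\in\{0,\dots,m\}\setminus I}\chi\big(2m(a_i-a_j)\big).$$
For small $r$, the support of $w_I$ is as close to $L_I$ as we wish. The weights have three properties.

**(W1)** We have $e_i\ge r$ on $\operatorname{supp}w_i$.

**(W2)** If $T_i$ is nontrivial and $f_i(y)=1$, then $w_i(y)=1$ or some $w_I(y)=1$.

Indeed, if $w_i(y)\ne1$ then $a_i(y)=1$. The numbers $a_0(y),\dots,a_m(y)$ then have a gap of length at least $1/m$. Take $I$ to be the set of indices above it.

**(W3)** The sets $I$ with $y\in\operatorname{supp}w_I$ form a chain. If $h_1,\dots,h_p$ are the Hopf fields of the largest, then with suitable signs all Hopf fields of the chain are sums $\sum_{\alpha\in\Sigma}h_\alpha$, and the sets $\Sigma$ are laminar.

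Indeed, $i\in I\setminus I'$ and $j\in I'\setminus I$ would give $a_i>a_j>a_i$ on the common support. For $I\subset I'$, each isotypic summand for $I$ is, near $L_{I'}$, a sum of summands for $I'$. The complex structures agree up to sign on each of these. Choose the signs first on the maximal summands, and then restrict.

From now on, attach $\mathfrak t_i$ and $D_i$ to $\operatorname{supp}f_i$, and attach the Hopf fields of $I$ to $\operatorname{supp}w_I$. Simultaneously active fields commute, and all $f_i,w_i,w_I$ are invariant under this enlarged system. The discussion of invariant tubes applies to it unchanged. The word "invariant" now refers to the enlarged system.

Let $\Gamma^0$ be the Gram matrix of the list consisting of all $w_iX_{i,b}$ and all $w_Ih$, where $h$ runs over the Hopf fields of $I$. The list has length at most a fixed number $N$. Our constructions will be unaffected by adding zero fields, by orthogonal changes of the bases $X_{i,b}$, and by signed permutations of Hopf fields. They are therefore globally defined.

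## 5. The metrics

We choose small parameters in the order $c,\varepsilon,\zeta,\tau$. Constants $C$ and $O(\cdot)$ depend only on the data of Section 4. Constants $C'$ and $O'(\cdot)$ may also depend on $c$ and on the tubes chosen next. None of them depends on $\varepsilon,\zeta,\tau$.

### Slowly varying coefficients

Cover $M$ by finitely many thin invariant tubes $\{u_k>0\}$ around the orbits of points $y_k$. Here $u_k$ is smooth and invariant, and negative outside the closed tube. By Sard's theorem we may perturb the radii so that, at every point, the $u_k$ that vanish have independent differentials.

Given an invariant partition of unity $\psi_k$ subordinate to the tubes, put
$$\bar f=\sum_k\psi_kf(y_k)\quad\text{for }f\in\{f_i,w_i,w_I\},\qquad \bar\Gamma=\sum_k\psi_k\Gamma^0(y_k).$$
The last formula makes sense because $\Gamma^0$ is locally constant along each orbit, so $\Gamma^0(y_k)$ extends as a locally constant matrix over its tube.

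Let $Y_a$ be the list of the fields $\bar w_iX_{i,b}$ and $\bar w_Ih$, and let $\Gamma$ be its Gram matrix. If the tubes are thin enough, then for every such partition of unity
$$|\bar f-f|\le c,\qquad\|\bar\Gamma-\Gamma\|\le c^3,\qquad f\ge1/C'\ \text{ on }\operatorname{supp}\bar f.\tag{7}$$

We insert long necks along the boundaries of the tubes, using metrics of the type in [MM]:
$$t_k=\operatorname{arsinh}(u_k/\tau),\qquad g_\tau=g+\sum_kdt_k^2 .$$
This metric is invariant. It has the same fibers and the same horizontal spaces as $g$.

Near any point, take coordinates adapted to the active foliations, with the $u_k$ that vanish at the point among the transverse coordinates. Replace those $u_k$ by $t_k$. All $t_k$-derivatives of $u_k=\tau\sinh t_k$ are bounded. So in these *uniform charts*, $g_\tau$ is uniformly positive definite, and $g_\tau$, the active fields and all fixed smooth covariant tensors have derivatives bounded independently of $\tau$. In particular,
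$$\operatorname{vol}_{g_\tau}\{\,|t_k-t_k(y)|\le1\text{ for all }k\,\}\le C'\qquad(y\in M).\tag{8}$$

Take $\psi_k$ proportional to $\chi\big(t_k/\sqrt{\log(1/\tau)}\big)$. For small $\tau$, at each point at least one of these functions equals one. Hence all derivatives of the *coefficients* $\bar f_i,\bar w_i,\bar w_I,\bar\Gamma$ tend to zero with $\tau$ in the uniform charts.

### Three deformations

First we shrink the fibers. For each $i$ with $D_i\ne0$, multiply $g_\tau$-lengths along $D_i$ by $\delta_i=\zeta^{\bar f_i}$. These operations commute, since the distributions are nested. Call the result $g_1$, and put $\ell=\prod_i\delta_i$.

Next we stretch. For each weighted Hopf field $Y_a=\bar w_Ih$, let $\xi_a=\bar w_I\,d(|h|^2/2)$. Put
$$g_2=g_1+\sum B_{ab}\xi_a\xi_b,\qquad B=\big(\varepsilon^2+\sqrt\varepsilon\,\operatorname{Gram}_g(\xi)\big)^{-1}.$$

Finally we shrink along all the $Y_a$. Put
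$$G=g_2-\sum(\Psi+\Gamma)^{-1}_{ab}Y_a^\flat Y_b^\flat,\qquad \Psi=\varepsilon^2(1-\Lambda),\qquad\Lambda=(1-\zeta)\chi(\bar\Gamma/c^2).$$

The forms $Y_a^\flat$ are the same for $g,g_\tau,g_1,g_2$. Basic covariant tensors have the same norm for $g_1$ as for $g_\tau$. The metric $G$ is invariant, and by (2),
$$|du|_G\le|du|_{g_\tau}\quad\text{for invariant functions }u.\tag{9}$$

To *freeze* at $y$ means to replace the coefficients near $y$ by their values at $y$. The frozen $Y_a$ are commuting Killing fields of the frozen $g_2$. For fixed $c,\varepsilon,\zeta$, the metric $G$ is uniformly equivalent to $g_\tau$ and depends smoothly on the coefficients. So freezing changes its curvature at $y$ by a quantity that tends to zero with $\tau$, uniformly in $y$.

## 6. The curvature estimate

In this section all metrics are frozen at a point $y$.

**Lemma 3.** *We have $\mathrm{Rm}_{g_1}\ge-2\ell^{-2}-C'$. For an active Hopf field $h_\alpha$, the Hessian $S_\alpha=\operatorname{Hess}_{g_1}\mu_\alpha$ satisfies $S_\alpha=\Pi_\alpha+O'(\sqrt{x_\alpha})$ in the $g_1$-norm.*

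*Proof.* Let $D^1\subsetneq\dots\subsetneq D^s$ be the foliations that are shrunk, and put $D^0=0$ and $D^{s+1}=TM$. Let $\gamma_j$ be the part of $g_\tau$ on $D^j\ominus D^{j-1}$. Then
$$g_1=\sum_j\ell_j^2\gamma_j,\qquad \ell=\ell_1\le\dots\le\ell_{s+1}=1.$$
In a uniform chart $(z_1,\dots,z_{s+1})$ centered at $y$, the tensor $\gamma_j$ is a positive quadratic form in $dz_j+\sum_{l>j}\theta_{jl}dz_l$. Its coefficients depend only on $z_j,\dots,z_{s+1}$, because the foliations are Riemannian.

Suppose the first assertion fails for every $C'$. Then there is a sequence of points and parameters along which $\ell\to0$ and $\ell^{-2}g_1$ has a curvature eigenvalue below $-2$. Pass to a subsequence for which $\lambda_j=\ell_j/\ell$ converges for $j\le k$ and tends to infinity for $j>k$. For $j>k$, use $\lambda_jz_j$ as coordinates. Since $\lambda_j/\lambda_l\le1$ for $j<l$, a subsequence of $\ell^{-2}g_1$ converges smoothly near the origin. The limit is the product of a dilated fiber and a flat space. By (V) it has $\mathrm{Rm}\ge-1$, a contradiction.

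For the second assertion, the uniform charts show that the Hessians of $\mu_\alpha$ for $g$ and $g_\tau$ differ by $O'(|d\mu_\alpha|_g)$ in the $g_\tau$-norm. Let $V$ be the gradient of $\mu_\alpha$, which is the same for $g_\tau$ and $g_1$. Then
$$2S_\alpha=\sum_j\ell_j^2\mathcal L_V\gamma_j .$$
For $j\le s$ we have $V\in\ker\gamma_j$. So $\mathcal L_V\gamma_j$ is tensorial in $V$ and has $g_\tau$-norm $O'(|V|)$. It annihilates $D^{j-1}$, because $V$ preserves that foliation. Hence $\ell_j^2\mathcal L_V\gamma_j$ has $g_1$-norm $O'(|V|)$.

The remaining difference $\mathcal L_V\gamma_{s+1}-2\Pi_\alpha$ is basic. By (4) and the preceding estimates it has $g_\tau$-norm $O'(\sqrt{x_\alpha})$, and so the same $g_1$-norm. ∎

**Proposition 4.** *There is a constant $C_0$, depending only on the data of Section 4, with the following property. If $c$ is small and $\varepsilon$ is then small enough, the frozen metric satisfies at $y$*
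$$\mathrm{Rm}_G\ge-2\ell^{-2}-C_0\,\varepsilon^{-2}.$$
*If $\operatorname{tr}\bar\Gamma(y)\le5Nc^2$, it satisfies the stronger bound*
$$\mathrm{Rm}_G\ge-2\ell^{-2}-C_0\,c\,\varepsilon^{-2}.$$

*Proof.* By (7) and (W3), the weighted Hopf fields and their forms are
$$Y_a=\sum_\alpha P_{\alpha a}h_\alpha,\qquad \xi_a=\sum_\alpha P_{\alpha a}d\mu_\alpha,$$
with $P$ as in Lemma 1 and $\|P\|\le C$. (If no Hopf field is active, the corresponding sums below are empty.) Put $\Delta=\operatorname{diag}(x_\alpha/\varepsilon^2)$ and $K=K(\Delta)$. Call $\alpha$ *short* if $x_\alpha\le\varepsilon$, and *long* otherwise. Lemma 1 gives
$$0\le K_{\alpha\beta}\le\varepsilon\quad\text{if $\alpha$ or $\beta$ is long.}\tag{10}$$

*Step 1: the stretch.* The metric $g_2$ is induced on the graph of the functions $\sum_\alpha P_{\alpha a}\mu_\alpha$ by the ambient metric $g_1+\sum B_{ab}\,d\eta_ad\eta_b$. If $P_\alpha$ denotes the $\alpha$-th row of $P$, then
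$$B^{-1}=\varepsilon^2+\sqrt\varepsilon\sum_\alpha x_\alpha P_\alpha^TP_\alpha,\qquad |B^{1/2}P_\alpha^T|^2\le\min\big(C\varepsilon^{-2},\ \varepsilon^{-1/2}x_\alpha^{-1}\big).$$
We also have $|dx_\alpha|\le2\sqrt{x_\alpha}$ and, by Lemma 3, $|\operatorname{Hess}_{g_1}x_\alpha|\le C'$. Therefore
$$B^{-1/2}(\nabla^jB)B^{-1/2}=O'\big((\varepsilon^{1/4}/\varepsilon)^j\big),\qquad j=1,2.$$

It follows that the ambient curvature is $\mathrm{Rm}_{g_1}+O'(\varepsilon^{1/2}\varepsilon^{-2})$. The second fundamental form of the graph differs by $O'(\varepsilon^{1/4}\varepsilon^{-1})$ from the one computed with the constant matrix $B(y)$. The latter is $O'(\varepsilon^{-1})$. So (1) gives
$$\mathrm{Rm}_{g_2}=\mathrm{Rm}_{g_1}+\varepsilon^{-2}\Big(\sum K(\tilde\Delta)_{\alpha\beta}[S_\alpha,S_\beta]+O'(\varepsilon^{1/4})\Big),$$
where $\tilde\Delta=\sqrt\varepsilon\,\Delta+\varepsilon^{-2}\Xi$ and $\Xi_{\alpha\beta}=\langle d\mu_\alpha,d\mu_\beta\rangle_{g_\tau}$.

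We now compare $\tilde\Delta$ with $\Delta$. Inverting $g_\tau$ gives
$$\Xi_{\alpha\beta}=x_\alpha\delta_{\alpha\beta}-\sum_{k,l}\big(\operatorname{diag}(u^2+\tau^2)+\operatorname{Gram}_g(du)\big)^{-1}_{kl}\langle d\mu_\alpha,du_k\rangle_g\langle d\mu_\beta,du_l\rangle_g .$$
The inverse matrix is bounded by transversality, and $\langle d\mu_\alpha,du_k\rangle_g=O'(x_\alpha)$ by (E). Hence
$$0\le\Xi\le\operatorname{diag}(x_\alpha),\qquad \Xi_{\alpha\beta}=x_\alpha\delta_{\alpha\beta}+O'(x_\alpha x_\beta).$$
To bound $\Xi$ from below, discard its long–long block, which is positive semidefinite. For $\alpha$ short and $\beta$ long, use
$$2|\Xi_{\alpha\beta}z_\alpha z_\beta|\le\frac{\sqrt\varepsilon}{2p}\,x_\beta z_\beta^2+C'\sqrt\varepsilon\,x_\alpha z_\alpha^2 \qquad(z\in\mathbb R^p).$$
This yields $\Delta^-\le\tilde\Delta\le(1+\sqrt\varepsilon)\Delta$ with $\Delta^-$ diagonal. Its short entries are $(1-C'\sqrt\varepsilon)\Delta_\alpha$, and its long entries are $\frac12\sqrt\varepsilon\,\Delta_\alpha\ge\frac12\varepsilon^{-1/2}$.

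The monotonicity and Lipschitz statements of Lemma 1 now give $K(\tilde\Delta)=K+O'(\sqrt\varepsilon)$. Using (10) and Lemma 3, we obtain
$$\mathrm{Rm}_{g_2}=\mathrm{Rm}_{g_1}+\varepsilon^{-2}\Big(\sum K_{\alpha\beta}[\Pi_\alpha,\Pi_\beta]+O'(\varepsilon^{1/4})\Big).\tag{11}$$

*Step 2: the general bound.* The additional term in (3) is $\varepsilon^{-2}Q$, where
$$Q=\sum\Theta_{ab}\big[\tfrac12dY_a^\flat,\tfrac12dY_b^\flat\big],\qquad\Theta=(1-\Lambda+\Gamma/\varepsilon^2)^{-1}.$$
Put $\Theta_0=(1+\Gamma/\varepsilon^2)^{-1}$. By (7), $\|\Theta_0\bar\Gamma\|\le\varepsilon^2+c^3$. By definition, $\Lambda$ is $\bar\Gamma$ times a matrix of norm at most $c^{-2}$. So $\|\Theta_0\Lambda\|\le2c$ for small $\varepsilon$, and
$$\Theta=(1-\Theta_0\Lambda)^{-1}\Theta_0=\Theta_0+O(c).$$
The forms $dY_a^\flat$ are basic, so their $g_2$-norms are at most their $g$-norms. Hence $|Q|\le C$. The sum in (11) is nonnegative, so Lemma 3 and (3) give the first assertion.

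*Step 3: the cancellation.* Suppose $\operatorname{tr}\bar\Gamma(y)\le5Nc^2$. We have $\bar w_i^2e_i\le\operatorname{tr}\Gamma$, so (7) and (W1) give
$$\bar w_i(y)\le Cc\quad\text{for all }i.\tag{12}$$
Write $W_b$ for the fields in our list that come from the $\mathfrak t_i$. Then $dW_b^\flat=O(c)$, and therefore
$$Q=\sum K'_{\alpha\beta}[A_\alpha,A_\beta]+O(c),\qquad K'=P\,\Theta_0^{\rm Hopf}P^T,$$
where $\Theta_0^{\rm Hopf}$ is the Hopf block of $\Theta_0$. By (E) and (12), the orthogonal projection of $W_b$ to the span of the $h_\alpha$ is $\sum_\alpha R_{\alpha b}h_\alpha$ with $\|R\|\le Cc$.

For $z\in\mathbb R^p$,
$$z^TK'z=\max_{u,u'}\Big(2z\cdot Pu-|u|^2-|u'|^2-\varepsilon^{-2}\Big|\sum_\alpha(Pu)_\alpha h_\alpha+\sum_bu'_bW_b\Big|^2\Big).$$
Taking $u'=0$ gives $K'\ge K$. For the upper bound, put $z'=\Delta Kz$. The last term subtracted above is at least
$$(Pu+Ru')^T\Delta(Pu+Ru')\ge2z'\cdot(Pu+Ru')-z^TKz'.$$
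Maximizing, and using $PP^T(z-z')=Kz$, we get
$$z^TK'z\le|P^T(z-z')|^2+z^TKz'+|R^Tz'|^2=z^TKz+|R^Tz'|^2 .$$
By Lemma 1 the entries of $\Delta K$ lie in $[0,1]$. Hence $K'=K+O(c^2)$. Together with (4) and (10), this gives
$$Q=\sum K_{\alpha\beta}[J_\alpha,J_\beta]+O(c)+O(\varepsilon).$$

Adding (11), we find that the form in (3) equals
$$\mathrm{Rm}_{g_1}+\varepsilon^{-2}\Big(\sum K_{\alpha\beta}\big([\Pi_\alpha,\Pi_\beta]+[J_\alpha,J_\beta]\big)+O(c)+O'(\varepsilon^{1/4})\Big).$$
The sum is nonnegative by (5) and Lemma 1. Lemma 3 now gives the second assertion. ∎

## 7. Proof of Theorem A

We use a standard volume estimate.

**Lemma 5.** *Suppose $M$ has sectional curvature at least $-1$. Suppose a finite cover of a neighborhood of $B(y,3)$ carries one of the following:*

- *a Riemannian submersion whose fibers are compact, of positive dimension and of volume at most $\nu$;*
- *a nontrivial isometric circle action whose orbits have length at most $\nu$.*

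*Then $\operatorname{vol}B(y,1)\le C(n)\nu$.*

*Proof.* A ball in the cover surjects onto the corresponding ball in $M$, so we work in the cover. By O'Neill's formula, the regular part of the quotient has sectional curvature at least $-1$. For a circle action, move the center to a nearby principal orbit. Shortest geodesics between principal orbits stay in the regular part, which has full measure. In both cases Bishop's inequality bounds the volume of the image of the ball by $C(n)$. The coarea formula finishes the proof. ∎

Define
$$\kappa=C_0c+C_0\,\chi\Big(\frac{\operatorname{tr}\bar\Gamma}{Nc^2}-3\Big),\qquad \rho^{-2}=3\ell^{-2}+\kappa\varepsilon^{-2},\qquad G^*=\rho^{-2}G.$$
The function $\rho$ depends only on the coefficients, so it becomes constant on freezing. By Proposition 4, the frozen $G^*$ has $\mathrm{Rm}\ge-1+\rho^2\ell^{-2}$. The margin $\rho^2\ell^{-2}$ has a positive lower bound independent of $\tau$. Hence
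$$\mathrm{Rm}_{G^*}\ge-1\quad\text{for small }\tau .$$

Fix $y$ and let $\mathcal B=B_{G^*}(y,3)$. By (9) and $\rho\le1$, the oscillation of the coefficients on $\mathcal B$ tends to zero with $\tau$, uniformly in $y$. We estimate $\operatorname{vol}B_{G^*}(y,1)$ in three cases.

**Case 1: $\ell^{-2}\ge\kappa\varepsilon^{-2}$ at $y$.** For small $\varepsilon$ this implies $\ell(y)<1$. Also $\ell/\rho\le3$ on $\mathcal B$.

Consider the $D_i\ne0$ for which $\bar f_i$ is not identically zero on $\mathcal B$. The $G$-radius of $\mathcal B$ is at most $3\varepsilon/\sqrt{C_0c}$. So by (7) and (9), all these foliations are active throughout $\mathcal B$.

The smallest of them is Riemannian for $G^*$. Its fibers that meet $\mathcal B$ carry the metric $(\ell/\rho)^2g$, so they have volume at most $3^nv$. Lemma 5 gives
$$\operatorname{vol}B_{G^*}(y,1)\le C(n)v .$$

In the remaining cases $\ell(y)>\varepsilon/\sqrt{\kappa(y)}$, and $\rho^{-2}\le5\kappa(y)\varepsilon^{-2}$ on $\mathcal B$. For small $\zeta$ we then have $\ell(y)>\sqrt\zeta$. So $\bar f_i(y)<\frac12$ whenever $D_i\ne0$.

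**Case 2: Case 1 fails and $\operatorname{tr}\bar\Gamma(y)\le3Nc^2$.** Here $\kappa(y)=C_0c$. Choose $i$ with $f_i(y)=1$. By (7) we must have $D_i=0$, so $T_i$ is nontrivial. By (7) and (12), $w_i(y)\ne1$. So (W2) gives an $I$ with $w_I(y)=1$, and $\bar w_I>\frac12$ on $\mathcal B$.

On a finite cover, a Hopf field of $I$ generates an isometric circle action. By (2), its orbits that meet the preimage of $\mathcal B$ have length at most $4\pi\varepsilon/\rho\le4\pi\sqrt{5C_0c}$. Lemma 5 gives
$$\operatorname{vol}B_{G^*}(y,1)\le C(n)\sqrt{C_0c}.$$

**Case 3: Case 1 fails and $\operatorname{tr}\bar\Gamma(y)>3Nc^2$.** At each point of $\mathcal B$, the matrix $\bar\Gamma$ has a unit eigenvector $e$ with eigenvalue at least $2c^2$. Then $\Psi e=\varepsilon^2\zeta e$, and $e^T\Gamma e\ge c^2$ by (7). So
$$\det(1+\Psi^{-1}\Gamma)\ge \frac{c^2}{\varepsilon^2\zeta}.$$
By (2), $d\mathrm{vol}_{G^*}\le C_\varepsilon\sqrt\zeta\,d\mathrm{vol}_{g_\tau}$ on $\mathcal B$, with $C_\varepsilon$ independent of $\zeta$ and $\tau$. The functions $t_k$ are 1-Lipschitz for $G^*$ by (9). Thus (8) gives
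$$\operatorname{vol}B_{G^*}(y,1)\le C'C_\varepsilon\sqrt\zeta .$$

Choosing $v,c,\varepsilon,\zeta,\tau$ successively small makes all three bounds as small as we wish. By the Bishop–Gromov inequality, a ball of radius $R$ is covered by $C(n,R)$ unit balls. This proves Theorem A. ∎

## 8. Examples

### Proof of Corollary C

The manifolds in (1) have F-structures by [PP, Theorem C and §5].

For (2), let $H$ be the structure group, $F$ the fiber, and $\mathcal P$ the principal bundle. We construct $H$-invariant local circle actions that cover $\mathcal P$ and commute on overlaps, with $H$-invariant cutoffs as in (A2). The proof is by induction on the dimension of the base, the empty base being trivial.

A generic section of the adjoint bundle is an equivariant map $\xi:\mathcal P\to\mathfrak h$ with $0$ as a regular value. The bundle $\mathcal P'=\xi^{-1}(0)$ has a base of smaller dimension. After rescaling $\xi$, the set $\{|\xi|<3\}$ is equivariantly the product of $\mathcal P'$ with a ball, and $\xi$ is the projection to the ball. Extend the actions on $\mathcal P'$ to this product, and multiply their cutoffs by $1-\chi(|\xi|)$.

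For $\xi_0\neq0$, choose a nonzero generator of a circle in the closure of $\exp(\mathbb R\xi_0)$. It is fixed by the stabilizer of $\xi_0$. The slice theorem gives an equivariant map $\sigma$ from an invariant neighborhood of $\xi_0$ to the adjoint orbit of this generator. On the preimage of that neighborhood, the formula
$$p\mapsto p\cdot\exp\big(t\,\sigma(\xi(p))\big)$$
defines an $H$-invariant circle action preserving $\xi$. Indeed, $\sigma(\xi)$ is fixed by the stabilizer of $\xi$, so it lies in the center of the centralizer of $\xi$. For the same reason, any two such actions commute.

Finitely many of these actions cover $\{|\xi|\ge1\}$, with cutoffs that are functions of $\xi$. They commute with the actions coming from $\mathcal P'$, since those preserve $\xi$ and commute with $H$. All the cutoffs are invariant under all the actions. This completes the induction.

The actions descend to $\mathcal P\times_HF$. None is trivial on an open set, because $H$ acts effectively on the connected manifold $F$. So they define an F-structure, and Theorem A applies. ∎

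### Why (V) mentions dilations

Let $Z=S^2\times S^2\times S^1$, which has $\mathrm{Rm}\ge0$. Let $S^1$ act freely by rotating all three factors. At a point where both sphere coordinates are poles, take oriented orthonormal bases $e_1,e_2$ and $e_3,e_4$ of the two spheres, with orientations given by the rotations. Put $\omega=e_1\wedge e_3-e_2\wedge e_4$.

If lengths along the circles are multiplied by $\lambda<1$, O'Neill's formula gives
$$\mathrm{Rm}(\omega)=-(1-\lambda^2)|\omega|^2<0 .$$

Now cover the last factor of $Z\times S^1$ by two arcs. Use $Z$ as the fiber over one arc and the circles as fibers over the other. All fibers have nonnegative curvature operator. On the overlap, the construction of [L, (7.4)] shrinks $Z$ to a point, while shrinking the circles by an extra factor that passes through $\frac12$. The second fundamental form of $Z$ stays bounded. By the Gauss equation, the curvature operators of those metrics are not bounded below. So that construction also requires a condition on dilations when fibers are properly nested.
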